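# Clone on a Singular Cardinal Without Maximal Extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove under Martin's Axiom that the lattice of clones on an infinite set $X$ is not dually atomic whenever the countable subsets of $X$ have cofinality less than $\mathfrak c$. Thus dual atomicity consistently fails at $\aleph_\omega$ and at other singular cardinals. This answers a question of Goldstern and Pinsker. The example belongs to a family of clones $\mathcal C$ attached to ultrafilters $\mathcal U$ on $\omega$. For suitable $\mathcal U$ the following are equivalent: (1) $\mathcal C$ is proper and lies in no maximal clone. (2) The growth clones that extend $\mathcal C$ and exhaust the operations on $X$ are all proper. (3) No monotone finite-to-one image of $\mathcal U$ is a $Q$-point.

## 1 Introduction

Every proper clone on a finite set is contained in a maximal clone. In other words the clone lattice is *dually atomic*. Hence one can test whether some operations generate all the others by checking them against the maximal clones. Gavrilov [4] asked in 1959 whether the lattice is dually atomic on a countable set. The question for arbitrary infinite sets is Problem P8 of [9].

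Goldstern and Shelah gave a negative answer for countable sets under CH [6], and later for each uncountable regular $\kappa$ with $2^\kappa=\kappa^+$ [7]. Both proofs compare operations by their growth. This depends on regularity, since on a singular cardinal one operation can send a bounded set to a cofinal set. In Section 3.2 of their survey, Goldstern and Pinsker [5] ask whether the lattice is dually atomic on a set of singular size, and whether either answer is at least consistent.

We show that the negative answer is consistent. Over a model of GCH, it can be forced at any prescribed singular cardinal without changing cofinalities. We know of no earlier example of singular size. The result is a consistency theorem, and its hypotheses imply $|X|<\mathfrak c$. We claim nothing about larger sets.

Our guide is Anderson's work [1] on the Stone–Čech remainder $\mathbb H^*$ of the half-line. Suppose a composant of $\mathbb H^*$ corresponds to a near-coherence class without $Q$-points. Anderson shows that it is the union of a chain of proper subcontinua, and that a semicontinuum of the composant which omits a point is trapped inside a member of the chain. The chain climbs by passing to coarser intervals, and the absence of $Q$-points keeps it from stopping. We run this argument with clones in place of semicontinua.

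Clones defined by growth along a filter, and the plan of building a cofinal chain above one, are due to Goldstern and Shelah [6, 7]. A chain plays the same part for symmetric groups in [2]. Two further devices are needed when $|X|$ is singular. The first measures growth on each countable subset separately. The second carries information from one countable subset to the whole of $X$. Section 3 develops these, Section 4 identifies the role of $Q$-points, and Section 5 builds the ultrafilter.

## 2 Notation and Terminology

Throughout $X$ is an infinite set and $\mathcal O$ is the set of all operations $X^n\to X$ for $1\le n<\omega$. A *clone* is a subset of $\mathcal O$ that contains the projections and is closed under composition. It is *proper* if it differs from $\mathcal O$, and *maximal* if it is maximal among proper clones. We write $\langle\mathcal F\rangle$ for the clone generated by $\mathcal F$, and $\bar x$ for a tuple $(x_1,\dots,x_n)$.

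A family of countable subsets of $X$ is *cofinal* if every countable subset of $X$ is contained in one of its members. Let $\lambda$ be the least infinite cardinal such that some cofinal family has size at most $\lambda$. Observe that $|X|\le\lambda$.

By a *partition* $P$ we mean a sequence $0=p_0<p_1<\cdots$ of natural numbers. Its $j$th *block* is $[p_j,p_{j+1})$. The end points of a partition $R$ are likewise written $r_j$. The *block map* $\pi_P\colon\omega\to\omega$ takes the value $j$ on the $j$th block. For $S\subset\omega$ let $|S|_P$ be the number of blocks of $P$ that meet $S$. The interval $[a,b)$ is empty when $b\le a$.

*Almost all* means all but finitely many. We say $R$ *dominates* $P$ if almost all blocks of $R$ contain a block of $P$. This relation is reflexive and transitive. A family of partitions is *dominating* if each partition is dominated by some member. By Theorem 2.10 of [3], the cardinal $\mathfrak d$ is the least size of a dominating family, and $\mathfrak b$ is the least size of a family that no single partition dominates. Martin's Axiom (MA) implies $\mathfrak b=\mathfrak d=\mathfrak c$.

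All ultrafilters are nonprincipal ultrafilters on $\omega$. An ultrafilter is a *$Q$-point* if, for each partition, it has an element that meets each block in at most one point. We write $\pi_P(\mathcal U)=\{S:\pi_P^{-1}(S)\in\mathcal U\}$.

## 3 The Growth Structure of $\mathcal O$

In this section and the next we assume $\lambda<\mathfrak b$ and fix an ultrafilter $\mathcal U$. We start with two standard facts about partitions.

**Lemma 3.1.**

1. If $R$ dominates $P$, then $|J|_R$ is bounded as $J$ ranges over the blocks of $P$.
2. Let $\Phi$ be a set of fewer than $\mathfrak b$ functions $\omega\to\omega$. There is a partition $R$ such that, whenever $P$ dominates $R$ and $\varphi\in\Phi$, we have $\pi_P(\varphi(m))\le\pi_P(m)+1$ for almost all $m$.

*Proof.* (1) If $J$ meets three blocks of $R$, the middle one is a proper subset of $J$ and so contains no block of $P$. This happens for only finitely many $J$.

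(2) For each $\varphi$ choose a partition $S$ such that $m<s_i$ implies $\varphi(m)<s_{i+1}$. Let $R$ dominate all these partitions, and let $P$ dominate $R$. Fix $\varphi$ and its partition $S$. If $j=\pi_P(m)$ is large, then block $j+1$ of $P$ contains some $[s_i,s_{i+1})$. Then $m<s_i$, and so $\varphi(m)<s_{i+1}\le p_{j+2}$. ∎

The next lemma gives every countable subset of $X$ a height function, unique up to bounded error. It is a weak relative of the coherent sequences of finite-to-one functions on countable ordinals in [12].

**Lemma 3.2.** After identifying $\omega$ with a suitable subset of $X$, there are a cofinal family $\mathcal Z$ of size at most $\lambda$ and finite-to-one maps $\rho_Z\colon Z\to\omega$ for $Z\in\mathcal Z$ with the following properties.

1. Each $Z\in\mathcal Z$ contains $\omega$, and $\rho_Z(m)=m$ for $m\in\omega$.
2. For any $Z,Z'\in\mathcal Z$ the difference $|\rho_Z-\rho_{Z'}|$ is bounded on $Z\cap Z'$.

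*Proof.* Take a cofinal family $\mathcal Z$ of size at most $\lambda$ whose members all contain one infinite member $Z_0$. Choose bijections $e_Z\colon Z\to\omega$. Extend each partial function $e_{Z'}\circ e_Z^{-1}$ to $\omega$ by the value $0$, and apply Lemma 3.1(2) to these functions to get $R$. Put $\rho_Z=\pi_R\circ e_Z$. Then $\rho_{Z'}(x)\le\rho_Z(x)+1$ for almost all $x\in Z\cap Z'$. By symmetry (2) holds.

For each $m$ choose a point of $Z_0$ where $\rho_{Z_0}$ takes the value $m$, and identify this point with $m$. Redefine $\rho_Z(m)=m$ for all $Z$ and $m$. By (2) this changes each $\rho_Z$ by a bounded amount. So the maps remain finite-to-one and still satisfy (2). ∎

Henceforth we fix such a system and write $\rho_Z(\bar x)=\max_i\rho_Z(x_i)$. Only finitely many $\bar x\in Z^n$ have a given height. We measure an operation by how many blocks it jumps, counting only the jumps over points of some set in $\mathcal U$.

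**Definition 3.3.** For a partition $P$, let $\mathcal M_P$ consist of the operations $f\colon X^n\to X$ with the following property. For each countable $Y\subset X$ there are $A\in\mathcal U$ and $Z\in\mathcal Z$ with $Y\cup f[Y^n]\subset Z$ such that
$$\sup_{\bar x\in Y^n}\ \Big|A\cap\big[\rho_Z(\bar x),\ \rho_Z(f(\bar x))\big)\Big|_P<\infty .$$
We write $\mathcal C$ for $\mathcal M_P$ when $P$ is the partition into singletons.

The choice of $Z$ does not matter. By Lemma 3.2(2), another choice moves the ends of the interval by a bounded amount. We may also shrink $A$ within $\mathcal U$, and ignore finitely many tuples $\bar x$.

**Lemma 3.4.** Each $\mathcal M_P$ is a clone. If $R$ dominates $P$, then $\mathcal C\subset\mathcal M_P\subset\mathcal M_R$.

*Proof.* For a projection the interval in Definition 3.3 is empty. Let $h=f(g_1,\dots,g_k)$, where $f$ and the $n$-ary operations $g_i$ lie in $\mathcal M_P$. Given a countable $Y$, put $Y'=Y\cup\bigcup_i g_i[Y^n]$ and choose $Z\supset Y'\cup f[(Y')^k]$. Let $A\in\mathcal U$ work for each $g_i$ on $Y$ and for $f$ on $Y'$.

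For $\bar x\in Y^n$ put $\bar y=(g_1(\bar x),\dots,g_k(\bar x))$. Then
$$\big[\rho_Z(\bar x),\rho_Z(h(\bar x))\big)\subset\big[\rho_Z(\bar y),\rho_Z(f(\bar y))\big)\cup\bigcup_i\big[\rho_Z(\bar x),\rho_Z(g_i(\bar x))\big).$$
The trace of $A$ on each interval on the right meets boundedly many blocks. Hence $h\in\mathcal M_P$.

The inclusions follow from Lemma 3.1(1), because every partition dominates the partition into singletons. ∎

Say that $P$ *bounds* the $n$-ary operation $g$ if for each $Z\in\mathcal Z$ there is $Z'\in\mathcal Z$ containing $Z\cup g[Z^n]$ such that
$$\pi_P\big(\rho_{Z'}(g(\bar x))\big)\le\pi_P\big(\rho_{Z'}(\bar x)\big)+1\qquad\text{for almost all }\bar x\in Z^n.\tag{$*$}$$
In that case $g\in\mathcal M_P$, as we see by taking $A=\omega$. The next lemma therefore shows that the clones $\mathcal M_P$ exhaust $\mathcal O$.

**Lemma 3.5.** For each $g\in\mathcal O$ there is a partition $R$ such that every partition dominating $R$ bounds $g$.

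*Proof.* For each $Z$ choose $Z'\supset Z\cup g[Z^n]$. Let $\varphi_Z(m)$ be the largest value of $\rho_{Z'}(g(\bar x))$ over the finitely many $\bar x\in Z^n$ with $\rho_{Z'}(\bar x)=m$, or $0$ if there are none. Apply Lemma 3.1(2) to the functions $\varphi_Z$. ∎

Our tool for placing an operation in a clone adapts the downward closure argument of [6].

**Lemma 3.6.** Let $\mathcal M\supset\mathcal C$ be a clone, and let $w\in\mathcal M$ and $f\in\mathcal O$ be $n$-ary. Suppose that for each countable $Y$ there are $A\in\mathcal U$ and $Z\in\mathcal Z$ containing $Y\cup w[Y^n]\cup f[Y^n]$ such that the sets
$$A\cap\Big[\max\big\{\rho_Z(\bar x),\rho_Z(w(\bar x))\big\},\ \rho_Z(f(\bar x))\Big)$$
have bounded size for $\bar x\in Y^n$. Then $f\in\mathcal M$.

*Proof.* Let $F(\bar x,z)=f(\bar x)$ when $z=w(\bar x)$, and $F(\bar x,z)=z$ otherwise. In the first case the set counted in Definition 3.3 is the one displayed. In the second case it is empty. Thus $F\in\mathcal C$, and $f(\bar x)=F(\bar x,w(\bar x))$ belongs to $\mathcal M$. ∎

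Define $\sigma_P\colon X\to X$ by $\sigma_P(p_j)=p_{j+1}$ for each $j$, and $\sigma_P(x)=x$ at all other points. A clone that escapes $\mathcal M_P$, on whatever countable set, contains this one operation.

**Lemma 3.7.** Let $\mathcal M\supset\mathcal C$ be a clone with $\mathcal M\not\subset\mathcal M_P$. Then $\sigma_P\in\mathcal M$.

*Proof.* Choose an $n$-ary $f\in\mathcal M\setminus\mathcal M_P$ and a countable $Y$ on which the condition of Definition 3.3 fails. Fix $Z\supset Y\cup f[Y^n]$. Call block $j$ *cleared* if some $\bar y^{\,j}\in Y^n$ satisfies
$$\rho_Z(\bar y^{\,j})\le p_j\qquad\text{and}\qquad\rho_Z(f(\bar y^{\,j}))\ge p_{j+1}.$$
Let $B$ be the union of the cleared blocks. For $\bar x\in Y^n$, the interval $[\rho_Z(\bar x),\rho_Z(f(\bar x)))$ meets at most two uncleared blocks, since the middle one of three would be cleared. By the choice of $Y$ we get $\omega\setminus B\notin\mathcal U$. Hence $B\in\mathcal U$.

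For $i\le n$ define $v_i(p_j)=y^j_i$ when block $j$ is cleared, and $v_i(x)=x$ at all other points. If $Z'\supset Z$ and $K$ bounds $|\rho_Z-\rho_{Z'}|$ on $Z$, then $v_i$ raises $\rho_{Z'}$ by at most $K$. Thus $v_i\in\mathcal C$, and $w=f(v_1,\dots,v_n)$ lies in $\mathcal M$.

We apply Lemma 3.6 to $w$ and $\sigma_P$. Given a countable $Y'$, take $A=B$ and $Z'\supset Z\cup Y'\cup w[Y']$, with $K$ as above. The set to be counted is empty unless $x=p_j$ for some $j$, and then it lies in block $j$. If that block is uncleared, it misses $B$. If it is cleared, then $\rho_{Z'}(w(p_j))\ge p_{j+1}-K$ and the set has at most $K$ points. ∎

We want $\sigma_P$ to generate everything that $P$ bounds. But $\sigma_P$ moves only points of $\omega$, so each point of $X$ must be sent to $\omega$ at about its own height. When $X$ is uncountable no map does this everywhere, since every map $X\to\omega$ has an infinite fibre. It is enough to do it near a set in $\mathcal U$, which may depend on $Z$.

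**Definition 3.8.** Let $P$ be a partition, $t\colon X\to\omega$ and $Z\in\mathcal Z$. Block $j$ of $P$ is *good* for $t$ and $Z$ if for all $x\in Z$:

1. $\pi_P(\rho_Z(x))\le j$ implies $t(x)\le j$;
2. $\pi_P(\rho_Z(x))\in\{j-1,j\}$ implies $t(x)=j$.

Let $G(P,t,Z)$ be the union of the good blocks. We call $t$ an *address* for $P$ if $G(P,t,Z)\in\mathcal U$ for every $Z\in\mathcal Z$. We call $\mathcal U$ *addressable* if the partitions that have an address form a dominating family.

**Lemma 3.9.** Suppose $P$ has an address and bounds $g$. Then $g\in\langle\mathcal C\cup\{\sigma_P\}\rangle$.

*Proof.* Let $t$ be the address and $n$ the arity of $g$. Put $\tau(\bar x)=\max_i t(x_i)$ and $u(\bar x)=p_{\tau(\bar x)}$.

First we check that $u\in\mathcal C$. Let $\bar x\in Z^n$, and suppose $b\in G(P,t,Z)$ lies in block $j$ with $\rho_Z(\bar x)\le b$. Condition (1) gives $\tau(\bar x)\le j$, so $u(\bar x)\le b$. Hence $G(P,t,Z)$ misses $[\rho_Z(\bar x),\rho_Z(u(\bar x)))$, as required.

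We now apply Lemma 3.6 to $g$ and $w=\sigma_P\circ u$. Note that $w(\bar x)=p_{\tau(\bar x)+1}$. Given a countable $Y$, choose $Z\supset Y$ and then $Z'$ as in $(*)$. Write $\rho=\rho_{Z'}$ and $A=G(P,t,Z')$.

Suppose $\bar x\in Y^n$ satisfies $(*)$ and $b\in A\cap[\rho(\bar x),\rho(g(\bar x)))$. Let $j=\pi_P(b)$. Then $(*)$ gives $\pi_P(\rho(\bar x))\in\{j-1,j\}$. By condition (2), a coordinate $x_i$ of greatest height has $t(x_i)=j$. Therefore $\rho(w(\bar x))\ge p_{j+1}>b$. So the set counted in Lemma 3.6 is empty for almost all $\bar x\in Y^n$, and it is finite for the rest. ∎

## 4 The Role of $Q$-Points

So far nothing prevents $\mathcal M_P$ from being all of $\mathcal O$. This is where $Q$-points enter. Call $A\subset\omega$ *$(P,R)$-thin* if $|A\cap J|_P$ is bounded as $J$ ranges over the blocks of $R$. A finite union of $(P,R)$-thin sets is $(P,R)$-thin.

**Lemma 4.1.** The ultrafilter $\pi_P(\mathcal U)$ is a $Q$-point if and only if $\mathcal U$ has a $(P,R)$-thin element for every $R$.

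*Proof.* Suppose $\pi_P(\mathcal U)$ is a $Q$-point and $R$ is given. Choose $R'$ dominating $R$ whose blocks are unions of blocks of $P$. Some $A\in\mathcal U$ has $|A\cap J'|_P\le1$ for each block $J'$ of $R'$. By Lemma 3.1(1) this set is $(P,R)$-thin.

Conversely, let $S$ be a partition and let $R$ consist of the preimages of its blocks under $\pi_P$. Take a $(P,R)$-thin $A\in\mathcal U$, with bound $k$. Split $A$ into $k$ sets, each satisfying the same condition with bound $1$. One of them lies in $\mathcal U$, and its image under $\pi_P$ meets each block of $S$ at most once. ∎

**Lemma 4.2.** Let $P$ and $R$ be partitions.

1. If $\sigma_R\in\mathcal M_P$, then $\mathcal U$ has a $(P,R)$-thin element.
2. If $\mathcal U$ has a $(P,R)$-thin element, then $\sigma_R\in\langle\mathcal C\cup\{\sigma_P\}\rangle$.

*Proof.* For (1) take $Y=\omega$ in Definition 3.3.

For (2) let $A\in\mathcal U$ be thin with bound $k$. For $m\in\omega$ let $h(m)$ be the left end point of the block of $P$ that contains $\min\{b\in A:b\ge m\}$. Let $h$ fix the other points of $X$. Since $A$ misses each interval $[m,h(m))$, we have $h\in\mathcal C$.

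Let $w$ be the $k$-fold iterate of $\sigma_P\circ h$. Each step passes the next point of $A$ and the rest of its block. So if $A$ met $[w(r_j),r_{j+1})$, we would have $|A\cap[r_j,r_{j+1})|_P>k$. This is impossible, and Lemma 3.6 applies to $w$ and $\sigma_R$. ∎

The following is the counterpart of the trapping theorem in Section 4 of [1].

**Theorem 4.3.** Suppose $\mathcal U$ is addressable. Then every proper clone $\mathcal M\supset\mathcal C$ is a proper subset of some $\mathcal M_P$.

*Proof.* Choose $g\notin\mathcal M$. By Lemma 3.5 some partition $P$ has an address and bounds $g$. If $\mathcal M\not\subset\mathcal M_P$, then Lemma 3.7 gives $\sigma_P\in\mathcal M$, and Lemma 3.9 gives $g\in\mathcal M$. Hence $\mathcal M\subset\mathcal M_P$. The inclusion is proper because $g\in\mathcal M_P$. ∎

A $Q$-point has the opposite effect.

**Theorem 4.4.** Suppose $\mathcal U$ is addressable and $\pi_P(\mathcal U)$ is a $Q$-point. Then $\mathcal O=\langle\mathcal C\cup\{\sigma_P\}\rangle$. If $\mathcal C$ is proper, it lies in a maximal clone.

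*Proof.* Given $g$, choose $R$ that has an address and bounds $g$. Lemmas 4.1 and 4.2(2) show that $\langle\mathcal C\cup\{\sigma_P\}\rangle$ contains $\sigma_R$. By Lemma 3.9 it contains $g$.

If $\mathcal C$ is proper, then $\sigma_P\notin\mathcal C$. By Zorn's lemma some clone is maximal among those that contain $\mathcal C$ and omit $\sigma_P$. Every larger clone equals $\mathcal O$. ∎

**Corollary 4.5.** For an addressable ultrafilter $\mathcal U$ the following are equivalent.

1. $\mathcal C$ is proper and lies in no maximal clone.
2. Every $\mathcal M_P$ is proper.
3. No $\pi_P(\mathcal U)$ is a $Q$-point.

*Proof.* Lemmas 4.1 and 4.2(1) show that (3) implies (2). Theorem 4.3 shows that (2) implies (1). Theorem 4.4 shows that (1) implies (3). ∎

Monotone finite-to-one images of $Q$-points are $Q$-points. So (3) says that the near-coherence class of $\mathcal U$ has no $Q$-point. By [1] this holds exactly when the corresponding composant of $\mathbb H^*$ properly contains no dense semicontinuum.

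## 5 Sets of Singular Size

It remains to find an addressable ultrafilter that satisfies Corollary 4.5. Laflamme and Zhu [8] proved in ZFC that some ultrafilter has no finite-to-one image that is a $Q$-point. We need addresses as well, and so we give a direct construction under the following hypothesis.

**(H)** We have $\lambda<\mathfrak b=\mathfrak d$. Moreover, for any $\lambda$ dense subsets of the poset of finite partial functions $X\to\omega$, some filter meets them all.

This poset is ccc. Hence (H) follows from MA together with $\lambda<\mathfrak c$. We assume (H) for the next two lemmas. Observe that the maps $\rho_Z$ and the sets $G(P,t,Z)$ do not depend on an ultrafilter.

**Lemma 5.1.** For each partition $P$ there is $t\colon X\to\omega$ such that, for every finite $\mathcal Y\subset\mathcal Z$, infinitely many blocks of $P$ are good for $t$ and all $Z\in\mathcal Y$.

*Proof.* Fix $\mathcal Y$, a number $N$ and a finite partial function $q$. Choose $j\ge N$ greater than every value of $q$, and greater than $\pi_P(\rho_Z(x))+1$ for all $Z\in\mathcal Y$ and $x\in Z\cap\operatorname{dom}q$. The set
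$$W=\bigcup_{Z\in\mathcal Y}\{x\in Z:\pi_P(\rho_Z(x))\le j\}$$
is finite. Extend $q$ by giving it the value $j$ on $W\setminus\operatorname{dom}q$. For every total function extending the result, block $j$ is good for all $Z\in\mathcal Y$.

Thus the conditions that guarantee such a block with $j\ge N$ form a dense set. There are at most $\lambda$ pairs $(\mathcal Y,N)$. Take a filter meeting all these dense sets, and let $t$ be any total function extending its union. ∎

**Lemma 5.2.** There are an ultrafilter $\mathcal U$ and a dominating family $\{P_\alpha:\alpha<\mathfrak b\}$ such that:

1. $P_\beta$ dominates $P_\alpha$ whenever $\alpha<\beta$;
2. each $P_\alpha$ has an address;
3. each $\mathcal M_{P_\alpha}$ is proper.

*Proof.* Let $\{D_\alpha:\alpha<\mathfrak b\}$ be a dominating family. We choose $P_\alpha$, $t_\alpha$ and $R_\alpha$ by recursion.

Let $P_\alpha$ dominate $D_\alpha$ and every $R_\gamma$ with $\gamma<\alpha$. Let $t_\alpha$ be given by Lemma 5.1 for $P_\alpha$. For finite $\mathcal Y\subset\mathcal Z$ put
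$$G_\alpha(\mathcal Y)=\bigcap_{Z\in\mathcal Y}G(P_\alpha,t_\alpha,Z),$$
where the empty intersection is $\omega$. This is a union of infinitely many blocks of $P_\alpha$. For each $\mathcal Y$ and each $k$, choose a partition whose every block contains $k+1$ of those blocks. Since $\lambda<\mathfrak b$, we can let $R_\alpha$ dominate all these partitions. In particular $R_\alpha$ dominates $P_\alpha$, which gives (1).

Let $\mathcal E_\alpha$ be the family of sets $G_\alpha(\mathcal Y)\setminus T$, where $\mathcal Y$ is finite and $T$ is $(P_\alpha,R_\alpha)$-thin. This family is closed under finite intersections. It has the following property.

$(\dagger)$ If $E\in\mathcal E_\alpha$, then almost every block of $R_\alpha$ contains a block of $P_\alpha$ that lies inside $E$.

Indeed let $E=G_\alpha(\mathcal Y)\setminus T$, where $T$ is thin with bound $k$. Almost every block of $R_\alpha$ contains $k+1$ blocks of $P_\alpha$ inside $G_\alpha(\mathcal Y)$. At most $k$ of them meet $T$.

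Now let $\alpha_1<\dots<\alpha_l$ and $E_i\in\mathcal E_{\alpha_i}$. We claim that $E_1\cap\dots\cap E_l$ is infinite. Start with a block of $R_{\alpha_l}$ lying beyond the finitely many exceptional blocks in $(\dagger)$ for the sets $E_i$, and beyond those in the dominations of $R_{\alpha_i}$ by $P_{\alpha_{i+1}}$. By $(\dagger)$ it contains a block of $P_{\alpha_l}$ inside $E_l$. That block contains a block of $R_{\alpha_{l-1}}$, which contains a block of $P_{\alpha_{l-1}}$ inside $E_{l-1}$. Continuing downwards, we reach a block inside every $E_i$. The starting block may be taken arbitrarily far out, so the claim holds.

Hence some nonprincipal ultrafilter $\mathcal U$ contains every $\mathcal E_\alpha$. It contains each $G(P_\alpha,t_\alpha,Z)$, so $t_\alpha$ is an address for $P_\alpha$. It has no $(P_\alpha,R_\alpha)$-thin element, so $\sigma_{R_\alpha}\notin\mathcal M_{P_\alpha}$ by Lemma 4.2(1). ∎

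We can now state the main result.

**Theorem 5.3.** Assume (H). Then $\mathcal O$ is the union of an increasing chain $\{\mathcal M_\alpha:\alpha<\mathfrak b\}$ of proper clones, all containing a clone $\mathcal C$, such that every proper clone containing $\mathcal C$ is a proper subset of some $\mathcal M_\alpha$. In particular $\mathcal C$ lies in no maximal clone.

*Proof.* Take $\mathcal U$ and $P_\alpha$ from Lemma 5.2 and put $\mathcal M_\alpha=\mathcal M_{P_\alpha}$. These clones are proper. By Lemma 3.4 they increase, they contain $\mathcal C$, and every $\mathcal M_P$ lies in one of them. By Lemma 3.5 their union is $\mathcal O$. Since $\mathcal U$ is addressable, Theorem 4.3 completes the proof. ∎

**Corollary 5.4.** (MA) If $X$ is infinite and has a cofinal family of fewer than $\mathfrak c$ countable subsets, then the clone lattice on $X$ is not dually atomic.

The hypothesis places no restriction on the cofinality of $|X|$. For example, Shelah [10] proved that $\aleph_\omega$ has a cofinal family of fewer than $\aleph_{\omega_4}$ countable subsets. So MA together with $\mathfrak c>\aleph_{\omega_4}$ implies that the clone lattice on $\aleph_\omega$ is not dually atomic. More generally we can treat any prescribed set of cardinals at once.

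**Corollary 5.5.** Assume GCH and let $\theta$ be an infinite cardinal. There is a cofinality-preserving forcing extension in which the clone lattice on $\kappa$ is not dually atomic for any infinite cardinal $\kappa\le\theta$. In particular, if ZFC is consistent, then so is the failure of dual atomicity at a singular cardinal.

*Proof.* By the theorem of Solovay and Tennenbaum [11], some ccc poset forces MA and $\mathfrak c=\theta^{++}$. It preserves cardinals and cofinalities. In the ground model each $\kappa\le\theta$ has at most $\theta^+$ countable subsets. By the ccc, every countable subset of $\kappa$ in the extension is contained in one of these. Now apply Corollary 5.4. ∎

Taking $\theta=\aleph_\omega$ gives a model with $\mathfrak c=\aleph_{\omega+2}$ in which dual atomicity fails at $\aleph_\omega$. Our method does not reach $\mathfrak c=\aleph_{\omega+1}$, because a cofinal family of countable subsets of $\aleph_\omega$ always has size greater than $\aleph_\omega$.

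**Question 5.6.** Does MA with $\mathfrak c=\aleph_{\omega+1}$ imply that the clone lattice on $\aleph_\omega$ is not dually atomic?

**Question 5.7.** Is it provable in ZFC that dual atomicity fails at every singular cardinal below $\mathfrak c$?
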